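\documentclass{amsart}
\usepackage{esint,amssymb,mathtools}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\HS{\mathbb{R}^{n+1}_+}
\newcommand\A{\boldsymbol{A}}
\newcommand\arr[1]{\boldsymbol{\dot{#1}}}
\newcommand\NT{\widetilde N_+}
\newcommand\area{\mathcal{A}_2^+}
\newcommand\Neu{\dot{\mathrm{M}}^+_{\A}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title[The Neumann problem without boundary coercivity]{The $\dot W^{-1,p}$ Neumann problem for higher order elliptic equations without boundary coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a divergence form operator of order $2m$ in $\R^{n+1}_+$ with bounded, measurable, self-adjoint, $t$-independent coefficients. The known results on its Neumann problem assume that the energy form is coercive on horizontal hyperplanes. We show that it suffices for the form to be coercive in the half space and nonnegative on hyperplanes. The Neumann problems with data in $\dot W^{-1,p}$ and in $L^{p'}$ are then solvable for $\max(0,\frac12-\frac1n)<\frac1p<\frac12$, and a restricted weak type estimate holds at $p=2$.

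In every dimension we construct a fourth order operator for which this range is exact. We also show that there is no $p$ for which the sign condition can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Neumann problem in $\HS=\{(x,t):x\in\R^n,\ t>0\}$ for operators
\begin{equation*}
Lu=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A_{\alpha\beta}\partial^\beta u)
\end{equation*}
of any order $2m\ge2$. The coefficients are bounded measurable complex functions that are $t$-independent and self-adjoint:
\begin{equation}\label{eqn:structure}
\A=\A(x),\qquad A_{\alpha\beta}=\overline{A_{\beta\alpha}}.
\end{equation}
Following \cite{BarHM18}, we say that an array $\arr g=(g_\gamma)_{|\gamma|=m-1}$ represents the Neumann boundary values of $u$, and write $\Neu u\owns\arr g$, if
\begin{equation}\label{eqn:neumann}
\langle\nabla^m\varphi,\A\nabla^mu\rangle_{\HS}
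=\langle\nabla^{m-1}\varphi(\,\cdot\,,0),\arr g\rangle_{\R^n}
\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation}
This identity includes the equation $Lu=0$. Solutions are measured by the modified nontangential maximal function and the area integral,
\begin{gather*}
\NT H(x)=\sup_{|x-y|<s}\biggl(\fint_{B((y,s),s/2)}|H|^2\biggr)^{1/2},\\
\area H(x)=\biggl(\int_0^\infty\!\!\int_{|x-y|<t}|H(y,t)|^2\frac{dy\,dt}{t^{n+1}}\biggr)^{1/2}.
\end{gather*}
Let $p_n=2n/(n-2)$ if $n\ge3$, and let $p_n=\infty$ if $n\le2$.

The existing theory rests on the boundary ellipticity condition
\begin{equation}\label{eqn:slices}
\langle\nabla^m\varphi(\,\cdot\,,0),\A\nabla^m\varphi(\,\cdot\,,0)\rangle_{\R^n}
\ge\lambda\|\nabla^m\varphi(\,\cdot\,,0)\|_{L^2(\R^n)}^2,
\end{equation}
where $\lambda>0$ and $\varphi\in C_0^\infty(\R^{n+1})$ is arbitrary. Under this condition, Barton, Hofmann and Mayboroda \cite{BarHM18,BarHM18p} solved the Neumann problem with data in $L^2$ and in $\dot W^{-1,2}$. The main theorem of Barton's paper \cite{Bar19} states that the solutions satisfy
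\begin{equation}\label{eqn:rough}
\|\area(t\nabla^mv)\|_{L^p(\R^n)}+\|\NT(\nabla^{m-1}v)\|_{L^p(\R^n)}
\le C_p\|\arr g\|_{\dot W^{-1,p}(\R^n)}
\end{equation}
for $2-\varepsilon<p<p_n+\varepsilon$. In \cite{Bar25}, again assuming \eqref{eqn:slices}, she proved the dual estimate
\begin{equation}\label{eqn:regular}
\|\area(t\nabla^m\partial_tv)\|_{L^{p'}(\R^n)}+\|\NT(\nabla^{m}v)\|_{L^{p'}(\R^n)}
\le C_p\|\arr g\|_{L^{p'}(\R^n)}
\end{equation}
for $2<p<p_n+\varepsilon$, where $1/p+1/p'=1$.

The variational theory needs less than \eqref{eqn:slices}. It needs only the G\r{a}rding inequality in the half space,
\begin{equation}\label{eqn:garding}
\re\langle\nabla^m\varphi,\A\nabla^m\varphi\rangle_{\HS}\ge\lambda\|\nabla^m\varphi\|_{L^2(\HS)}^2
\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation}
Given \eqref{eqn:garding} and $\arr g\in\dot H^{-1/2}(\R^n)$, the Lax-Milgram lemma provides a solution of \eqref{eqn:neumann} in $\dot W^{m,2}(\HS)$, unique up to polynomials of degree $m-1$. We call it the \emph{variational solution}. We will replace \eqref{eqn:slices} by \eqref{eqn:garding} together with the sign condition
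\begin{equation}\label{eqn:sign}
\langle\nabla^m\varphi(\,\cdot\,,0),\A\nabla^m\varphi(\,\cdot\,,0)\rangle_{\R^n}\ge0
\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation}
Both conditions follow from \eqref{eqn:slices}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $m\ge1$ and $n\ge1$. Suppose that $\A$ is bounded and satisfies \eqref{eqn:structure}, \eqref{eqn:garding} and \eqref{eqn:sign}. Let $2<p<p_n$, let $\arr g\in\dot H^{-1/2}(\R^n)$, and let $v$ be the variational solution with $\Neu v\owns\arr g$.

If $\arr g\in\dot W^{-1,p}(\R^n)$, then $v$ satisfies \eqref{eqn:rough} after the addition of a polynomial of degree at most $m-1$. If $\arr g\in L^{p'}(\R^n)$, then $v$ satisfies \eqref{eqn:regular}.

The same conclusions hold for all $t$-independent coefficients $\A'$, self-adjoint or not, with $\|\A'-\A\|_{L^\infty}<\delta_p$. The positive constants $C_p$ and $\delta_p$ depend only on $p$, $m$, $n$, $\|\A\|_{L^\infty}$ and the number $\lambda$ in \eqref{eqn:garding}.
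\end{thm}

The requirement $\arr g\in\dot H^{-1/2}$ plays the role of the requirement $\arr g\in\dot W^{-1,2}$ in \cite{Bar19}, and the solution operators extend by density to all of $\dot W^{-1,p}$ and $L^{p'}$. We do not discuss uniqueness outside the variational class.

Condition \eqref{eqn:sign} is automatic if $\A(x)$ is positive semidefinite. Thus the theorem applies to every coercive sum of squares with bounded $t$-independent coefficients. Nothing is assumed about the kernel of $\A(x)$, whose position and dimension may vary measurably with~$x$. A simple example is the form
\begin{equation*}
\int_{\HS}\sum_{j=1}^{n+1}a_j(x)\,|\partial_j^mu|^2,\qquad 0<c\le a_j(x)\le C.
\end{equation*}
It satisfies \eqref{eqn:garding} by Aronszajn's coerciveness theorem (see \cite{Agm65}) and dilation. For $m\ge2$ it never satisfies \eqref{eqn:slices}, as one sees by taking $\varphi=t\psi(x)$ near $t=0$.

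\subsection{The endpoints and the sign condition}

Theorem~\ref{thm:main} will be deduced from an estimate in Lorentz spaces at $p=2$.

\begin{thm}\label{thm:endpoint}
Let $\A$ be as in Theorem~\ref{thm:main}. For every $\arr g\in L^{2,1}(\R^n)$ there is a function $u$ with $\Neu u\owns\arr g$ and
\begin{equation*}
\|\NT(\nabla^mu)\|_{L^{2,\infty}(\R^n)}\le C\|\arr g\|_{L^{2,1}(\R^n)}.
\end{equation*}
If $\arr g$ also lies in $\dot H^{-1/2}(\R^n)$, then $u$ is the variational solution.
\end{thm}

The range in Theorem~\ref{thm:main} is that of \cite{Bar19} with $\varepsilon=0$. It is natural to ask whether the endpoints can be recovered, and whether \eqref{eqn:garding} alone is enough. Both answers are negative.

\begin{thm}\label{thm:sharp}
Let $m=2$.
\begin{enumerate}
\item[(a)] For every $n\ge1$ there is a bounded, real symmetric, positive semidefinite matrix $\A(x)$ satisfying \eqref{eqn:garding} for which the nontangential estimate in \eqref{eqn:rough} fails for every $p\in(1,\infty)\setminus(2,p_n)$.
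\item[(b)] Let $n=1$ and $P<\infty$. There is a real symmetric matrix $\A(x)$ satisfying \eqref{eqn:garding}, constant for $x>0$ and for $x<0$, for which the nontangential estimate in \eqref{eqn:rough} fails for every $p\in(1,P]$.
\end{enumerate}
\end{thm}

Here failure means failure for variational solutions, however they are normalized. We have not constructed such examples of other orders.

\subsection{Ellipticity conditions and the Rellich identity}

Since the work of Jerison and Kenig \cite{JerK81} and Kenig and Pipher \cite{KenP93}, self-adjoint Neumann problems have been solved by means of the Rellich identity. This identity controls the left side of \eqref{eqn:slices}, and boundary ellipticity converts that control into a bound on the full gradient. This is so for second order systems in \cite{AusAM10} and for higher order equations in \cite{BarHM18}. In \cite{Bar19}, condition \eqref{eqn:slices} enters both through the $L^2$ theory and through a local Rellich estimate.

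Semidefinite forms have been treated for regular coefficients. Dahlberg, Kenig and Verchota \cite{DahKV88} recovered the missing derivatives for the Lam\'e system from a boundary Korn inequality, and Geng, Shen and Song \cite{GenSS17} extended this to H\"older continuous elasticity tensors. For fourth order operators with constant coefficients, see Verchota \cite{Ver05,Ver10}, the second of which studies the gap between interior and boundary coercivity. The solvability results in these papers are based on $L^2$ estimates. By Theorem~\ref{thm:sharp}(a), no such estimate is available in our setting.

\subsection{Methods}

We first show that solutions with small energy and small Neumann data have a nontangential maximal function that is small in measure (Proposition~\ref{prp:measure}). This step does not use \eqref{eqn:sign}. Its tools come from homogenization: the oscillating test functions of Murat and Tartar \cite{MurT97}, the compactness method of Avellaneda and Lin \cite{AveL87}, and the subadditive energies and multiscale Poincar\'e inequality of \cite{ArmS16,ArmKM19}. Decay estimates with errors satisfying a Carleson condition were used, for real second order operators, by David, Li and Mayboroda \cite{DavLM22}.

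We then show that, on a cube carrying little boundary energy, a solution is the sum of a small solution of this kind and a solution whose gradient has maximal function in $L^{p_0}$ for some $p_0>2$. The decomposition uses vertical differences, in the manner of Nirenberg \cite{Nir55} and Savar\'e \cite{Sav98}. The Rellich identity limits the measure of the remaining cubes, and Theorem~\ref{thm:endpoint} follows. The passage to $p>2$ uses the real variable method of Shen \cite{She06}, as \cite{Bar19} does, together with the layer potential bounds of Barton, Hofmann and Mayboroda.

\subsection{Outline}

Section~\ref{sec:dfn} fixes notation and quotes the bounds on layer potentials. Section~\ref{sec:regular} contains local regularity results, and Section~\ref{sec:measure} contains the estimate in measure. In Section~\ref{sec:N} we prove Theorem~\ref{thm:endpoint} and the nontangential part of \eqref{eqn:rough}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:area}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:examples}.

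\section{Definitions}\label{sec:dfn}

Unless we say otherwise, $\A$ is bounded and satisfies \eqref{eqn:structure} and \eqref{eqn:garding}. We will mention \eqref{eqn:sign} whenever it is used. Constants $C$ depend only on $m$, $n$, $\lambda$, $\|\A\|_{L^\infty}$ and the exponents under discussion.

\subsection{Cubes, arrays and function spaces}

Let $Q(x,r)=x+(-r,r)^n$ and $T(x,r)=Q(x,r)\times(0,r)$. We write $Q_r$ and $T_r$ when $x=0$. Let $\tau_su(x,t)=u(x,t+s)$, and let $\nabla_\parallel$ be the gradient in $x$. Functions of $x$ are regarded as constant in $t$. A norm without a subscript is that of $L^2(\HS)$. Inner products are conjugate linear in the first entry.

Let $\Tr_ku$ be the trace of $\nabla^ku$ on $\{t=0\}$. If $H$ is an array indexed by multiindices of length $k$, then $H_\perp$ is its component with index $ke_{n+1}$, and $H_{\tan}$ is the list of its other components. We define an array of order $k-1$ by $(H^\flat)_\gamma=H_{\gamma+e_{n+1}}$.

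The space $\dot W^{-1,p}(\R^n)$ is the dual of the homogeneous Sobolev space $\dot W^{1,p'}(\R^n)$, and $\dot H^{s}$ is the homogeneous $L^2$ Sobolev space of order $s$. Let $\mathcal S_0$ be the class of Schwartz arrays whose Fourier transforms have compact support in $\R^n\setminus\{0\}$.

We fix $q=(2n+1)/(n+1)$. Then $2n/(n+1)<q<2$, and so functions in $W^{1,2}(T_r)$ have traces in $L^{q'}(Q_r)$.

\subsection{The interior and boundary forms}

Let
\begin{equation*}
a(\varphi,u)=\langle\nabla^m\varphi,\A\nabla^mu\rangle_{\HS},\qquad
b(\varphi,u)=\langle\Tr_m\varphi,\A\Tr_mu\rangle_{\R^n},
\end{equation*}
and let $a(u)=a(u,u)$ and $b(u)=b(u,u)$. We say that $u\in W^{m,2}(T(x,r))$ \emph{has Neumann data $\arr g$ in $T(x,r)$} if \eqref{eqn:neumann} holds for all $\varphi\in C_0^\infty(Q(x,r)\times(-r,r))$.

If $\nabla^m\varphi$ and $\nabla^mu$ lie in $W^{1,2}(\HS)$, then $t$-independence gives the Rellich identity
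\begin{equation}\label{eqn:rellich}
b(\varphi,u)=-a(\partial_t\varphi,u)-a(\varphi,\partial_tu).
\end{equation}
If \eqref{eqn:sign} holds, then by integration in $t$ and density,
\begin{equation}\label{eqn:monotone}
a(\tau_su)\le a(u)\quad\text{for all }u\in\dot W^{m,2}(\HS)\text{ and }s>0.
\end{equation}
Differentiating at $s=0$ shows that $b(u)\ge0$ whenever $\nabla^mu\in W^{1,2}(\HS)$. In particular, $b$ then obeys the Cauchy-Schwarz inequality on such functions.

\subsection{Maximal functions}

Let $\mathcal M$ be the Hardy-Littlewood maximal operator, and let
\begin{equation*}
N^\ell H(x)=\sup_{0<r<\ell}\biggl(\fint_{T(x,r)}|H|^2\biggr)^{1/2},\qquad N=N^\infty.
\end{equation*}
We claim that
\begin{equation}\label{eqn:N}
\NT H\le CNH\le C\mathcal M\bigl((\NT H)^q\bigr)^{1/q}.
\end{equation}
The first bound is clear. For the second, cover the layer $Q_1\times(2^{-k-1},2^{-k})$ with bounded overlap by balls as in the definition of $\NT$. Since $\ell^q\subset\ell^2$, the integral of $|H|^2$ over this layer is at most $C2^{-k(n+1-2n/q)}\|\NT H\|_{L^q(Q_2)}^2$. Now sum in $k$ and rescale. Thus $NH$ and $\NT H$ have comparable norms in $L^{2,\infty}$ and in $L^p$ for $p>2$.

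If $v\in\dot W^{m,2}(\HS)$, then the averages of $\nabla^{m-1}v$ over $B((x,s),s/2)$ converge in $L^1_{loc}$ to the trace as $s\to0$. Hence
\begin{equation}\label{eqn:trace:N}
|\Tr_{m-1}v|\le\NT(\nabla^{m-1}v)\quad\text{almost everywhere.}
\end{equation}

\subsection{Layer potentials}

Self-adjointness is not needed in this subsection. Let $\arr f=\Tr_{m-1}F$ with $F\in\dot W^{m,2}(\HS)$, and let $\arr g\in\dot H^{-1/2}$. By translation, \eqref{eqn:garding} implies the G\r{a}rding inequality in $\R^{n+1}$. Hence there is a $U\in\dot W^{m,2}(\R^{n+1})$ with
\begin{equation*}
\langle\nabla^m\varphi,\A\nabla^mU\rangle_{\R^{n+1}}=\langle\Tr_{m-1}\varphi,\arr g\rangle_{\R^n}-a(\varphi,F)
\quad\text{for all }\varphi\in\dot W^{m,2}(\R^{n+1}).
\end{equation*}
Let $\mathcal G^{\A}(\arr f,\arr g)$ be the restriction of $F+U$ to $\HS$. It solves $Lv=0$, and in the notation of \cite{Bar19} it is $-\mathcal D^{\A}\arr f+\mathcal S^L\arr g$. The variational solution with data $\arr g$ satisfies Green's formula
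\begin{equation}\label{eqn:green}
v=\mathcal G^{\A}(\Tr_{m-1}v,\arr g).
\end{equation}

We will use the following known results.

\begin{thm}\label{thm:known}
Let $\A$ be bounded and $t$-independent and satisfy \eqref{eqn:garding}. There is an $\varepsilon>0$ such that $v=\mathcal G^{\A}(\arr f,\arr g)$, suitably normalized, satisfies
\begin{equation}\label{eqn:G:N}
\|\NT(\nabla^{m-1}v)\|_{L^p}\le C\|\arr f\|_{L^p}+C\|\arr g\|_{\dot W^{-1,p}},\qquad 2-\varepsilon<p<p_n.
\end{equation}
If $2<p<p_n$ and $\varphi\in C_0^\infty(\R^{n+1})$, then also
\begin{gather}
\label{eqn:G:A}
\|\area(t\nabla^mv)\|_{L^p}\le C\|\arr f\|_{L^p}+C\|\arr g\|_{\dot W^{-1,p}},\\
\label{eqn:G:dual}
\|\NT(\nabla^mv)\|_{L^{p'}}+\|\area(t\nabla^m\partial_tv)\|_{L^{p'}}\le C\|\nabla_\parallel\arr f\|_{L^{p'}}+C\|\arr g\|_{L^{p'}},\\
\label{eqn:G:M}
|a(\varphi,v)|\le C\|\nabla_\parallel\Tr_{m-1}\varphi\|_{L^{p'}}\|\area(t\nabla^mv)\|_{L^p}.
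\end{gather}
\end{thm}

The bounds \eqref{eqn:G:N} and \eqref{eqn:G:A} are due to \cite{BarHM19A,BarHM18p} for $p$ near $2$ and to \cite{Bar19} in general. The bound \eqref{eqn:G:dual} is from \cite{Bar25}, and \eqref{eqn:G:M} is \cite[Theorem~6.1 and Lemma~2.4]{BarHM19B}. These results assume only the G\r{a}rding inequality in $\R^{n+1}$, and not \eqref{eqn:slices}.

In those papers $\arr f$ lies in the closure of the traces of test functions. This is no restriction here. Let $\mathbb P$ be the Fourier multiplier whose symbol at $\zeta\ne0$ is the orthogonal projection onto the arrays $((i\zeta)^{(\gamma_1,\dots,\gamma_n)}c_{\gamma_{n+1}})_{|\gamma|=m-1}$, where $c_0,\dots,c_{m-1}\in\mathbb C$. The symbol is smooth and homogeneous of degree zero, so $\mathbb P$ is bounded on all the spaces above. It projects $\dot H^{1/2}$ onto the space of traces. Approximating $\arr f$ by elements of $\mathcal S_0$, applying $\mathbb P$, and cutting off the resulting Schwartz extensions, we obtain traces of test functions that converge to $\arr f$ both in $\dot H^{1/2}$ and in the other norm in question.

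\section{Regularity of solutions to elliptic equations}\label{sec:regular}

We recall two standard facts. First, solutions satisfy the interior Caccioppoli inequality, and there is a $p_0>2$ for which Meyers's estimate
\begin{equation}\label{eqn:meyers}
\biggl(\fint_B|\nabla^mu|^{p_0}\biggr)^{1/p_0}\le C\biggl(\fint_{2B}|\nabla^mu|^2\biggr)^{1/2}
\end{equation}
holds whenever $Lu=0$ in the ball $2B$; see \cite{Bar16}. We fix $p_0$ so that also $n(1/2-1/p_0)<1/2$. By difference quotients, all $t$-derivatives of a solution are solutions.

Second, solutions of a coercive variational problem are smooth up to the boundary wherever the coefficients and data are smooth, with the usual estimates \cite{Nir55,Agm65}. In particular, if $\A$ has bounded derivatives of all orders and $\arr g\in\mathcal S_0$, then the variational solution has $\nabla^mu\in W^{k,2}(\HS)$ for every $k$.

Suppose that $Lu=0$ and that $t\mapsto\nabla^mu(\,\cdot\,,t)$ is smooth up to $t=0$ with values in $L^2_{loc}$. Integrating by parts in $t$ and using the equation, we find that
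\begin{equation}\label{eqn:parts}
a(\varphi,u)=-\sum_{|\alpha|=m}\sum_{i=0}^{\alpha_{n+1}-1}(-1)^i
\int_{\R^n}\overline{\partial^{\alpha-(i+1)e_{n+1}}\varphi}\;(\A\nabla^m\partial_t^iu)_\alpha\Big|_{t=0}\,dx
\end{equation}
for test functions $\varphi$. The terms with $i=0$ add up to $-\langle\Tr_{m-1}\varphi,(\A\Tr_mu)^\flat\rangle$.

The next lemma is a boundary Caccioppoli inequality in which constant Neumann data need not be known in advance.

\begin{lem}\label{lem:caccioppoli}
Let $z\in W^{m,2}(T_2)$, let $c$ be a constant array, and suppose that
\begin{equation*}
|a(\varphi,z)-\langle\Tr_{m-1}\varphi,c\rangle|\le\kappa\|\nabla^m\varphi\|
\quad\text{for all }\varphi\in C_0^\infty(Q_2\times(-2,2)).
\end{equation*}
Then $|c_\perp|+\|z\|_{W^{m,2}(T_1)}\le C\|z\|_{L^2(T_2)}+C\kappa$.
\end{lem}

\begin{proof}
Let $X_r=\|z\|_{W^{m,2}(T_r)}$ and $Y=\|z\|_{L^2(T_2)}+\kappa$. Horizontal derivatives of test functions have integral zero, so only $c_\perp$ contributes to the pairing. One fixed test function gives $|c_\perp|\le C(X_1+\kappa)$.

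Let $1\le r<s\le2$, and let $\eta\in C_0^\infty(Q_s\times(-s,s))$ be a standard cutoff equal to $1$ on $T_r$. By \eqref{eqn:garding} and Leibniz's rule,
\begin{equation*}
\lambda\|\nabla^m(\eta z)\|^2\le|a(\eta^2z,z)|+C(s-r)^{-2m}X_s\|z\|_{W^{m-1,2}(T_s)}.
\end{equation*}
We apply the hypothesis with $\varphi=\eta^2z$, and use the inequalities
\begin{equation*}
\|\Tr_{m-1}\varphi\|_{L^2}^2\le C\|\nabla^m\varphi\|\,\|\nabla^{m-1}\varphi\|,\qquad
\|z\|_{W^{m-1,2}(T_s)}\le CX_s^{1-1/m}Y^{1/m}.
\end{equation*}
The result is
\begin{equation*}
X_r^2\le C(s-r)^{-2m}(X_s+Y)^{2-1/(2m)}Y^{1/(2m)}\le\tfrac12X_s^2+C(s-r)^{-8m^2}Y^2.
\end{equation*}
Iterating along radii $r_j\uparrow2$ whose gaps decrease geometrically with ratio close to $1$, we obtain $X_1\le CY$.
\end{proof}

The following lemma is our substitute for the local Rellich estimate of \cite{Bar19}.

\begin{lem}\label{lem:local}
Assume \eqref{eqn:sign}. If $v$ has Neumann data zero in $T_6$ and $2<p<p_n$, then
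$\|N^1(\nabla^{m-1}v)\|_{L^p(Q_1)}\le C\|\nabla^{m-1}v\|_{L^2(T_6)}$.
\end{lem}

\begin{proof}
Let the norm on the right be $1$. After subtracting a polynomial of degree $m-2$, we have $\|v\|_{W^{m,2}(T_3)}\le C$ by Lemma~\ref{lem:caccioppoli}. Let $w=\eta v$, where $\eta\in C_0^\infty(Q_3\times(-3,3))$ is real and equals $1$ on $T_2$. For $0<s\le2$ put
\begin{equation*}
Z=\tau_sw-w,\qquad y(s)=s^{-1/2}\|\nabla^mw\|_{L^2(\R^n\times(0,s))}.
\end{equation*}
By \eqref{eqn:monotone}, $a(Z)\le-2\re a(Z,w)$. Because $a(\eta Z,v)=0$,
\begin{equation*}
a(Z,w)=\langle\nabla^mZ,\A R\rangle_{\HS}-\langle S,\A\nabla^mv\rangle_{\HS},
\end{equation*}
where $R=\nabla^m(\eta v)-\eta\nabla^mv$ and $S=\nabla^m(\eta Z)-\eta\nabla^mZ$. Here $\|S\|\le Cs$ and $\|R\|_{W^{1,2}(\HS)}\le C$. In the first term we move the difference onto $R$. This produces a term of size $Cs$ and an integral over $\{0<t<s\}$ of size $Cs\,y(s)$. Hence $\|\nabla^mZ\|^2\le Cs(1+y(s))$.

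Comparing the strips $\{0<t<s\}$ and $\{s<t<2s\}$, we get
\begin{equation*}
y(s)\le y(2s)+s^{-1/2}\|\nabla^mZ\|\le y(2s)+C(1+y(s))^{1/2}.
\end{equation*}
Thus $y(s)\le2^\varepsilon y(2s)+C_\varepsilon$ for every $\varepsilon>0$, and so $y(s)\le C_\varepsilon s^{-\varepsilon}$.

For $s\le1$ let $e_s(x)^2=\fint_{T(x,s)}|\nabla^mv|^2$. On $Q_1$ we have $\|e_s\|_{L^2}\le Cy(s)$ and $\|e_s\|_{L^\infty}\le Cs^{-n/2}y(s)$. Therefore $\|e_s\|_{L^p(Q_1)}\le C_\varepsilon s^{-n(1/2-1/p)-\varepsilon}$. By the Poincar\'e inequality and telescoping,
\begin{equation*}
N^1(\nabla^{m-1}v)\le C+C\sum_{k\ge0}2^{-k}e_{2^{-k}}\quad\text{in }Q_1.
\end{equation*}
Since $n(1/2-1/p)<1$, the series converges in $L^p(Q_1)$.
\end{proof}

\section{A nontangential estimate in measure}\label{sec:measure}

This section does not use \eqref{eqn:sign}. Its purpose is to prove the following.

\begin{prp}\label{prp:measure}
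Let $u$ be smooth in $\overline{T_4}$ and have Neumann data $\arr g$ in $T_4$. Suppose that $\|\nabla^mu\|_{L^2(T_4)}+\|\arr g\|_{L^2(Q_4)}\le1$. Then for all $K\ge2$,
\begin{equation*}
|\{x\in Q_1:N^1(\nabla^mu)(x)>K\}|\le C/\log K.
\end{equation*}
\end{prp}

\subsection{Correctors}

Applying \eqref{eqn:garding} to $\psi(x)\eta(t/K)$ and letting $K\to\infty$, we see that $\langle\nabla^m\psi,\A\nabla^m\psi\rangle_{\R^n}\ge\lambda\|\nabla^m\psi\|_{L^2(\R^n)}^2$ for $\psi\in C_0^\infty(\R^n)$. So for each cube $R\subset\R^n$ and each constant array $\xi$ of order $m$ there is a unique $\chi_R^\xi\in W_0^{m,2}(R)$ such that
\begin{equation*}
F_R^\xi=\xi+\nabla^m\chi_R^\xi\quad\text{satisfies}\quad
\langle\nabla^m\psi,\A F_R^\xi\rangle_R=0\quad\text{for all }\psi\in W_0^{m,2}(R).
\end{equation*}
If $P$ is a polynomial with $\nabla^mP=\xi$, then integration in $t$ gives
\begin{equation}\label{eqn:corrector}
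a(\varphi,P+\chi_R^\xi)=-\langle\Tr_{m-1}\varphi,(\A F_R^\xi)^\flat\rangle
\quad\text{for all }\varphi\in C_0^\infty(R\times\R).
\end{equation}
Define a constant matrix by $\A_R\xi=\fint_R\A F_R^\xi$. Then $\langle\xi',\A_R\xi\rangle=\fint_R\langle F_R^{\xi'},\A F_R^\xi\rangle$, so $\A_R$ is self-adjoint and $|\A_R|\le C$.

Let $R=Q(y,2r)$, and let $E_j$ denote averaging over the $2^{jn}$ dyadic subcubes of $R$ of generation $j$. With $\xi$ running over the standard basis, put
\begin{align*}
\omega_A(y,r)^2&=\sum_\xi\sum_{j\ge0}2^{-j/2}\fint_R\bigl(|E_j\nabla^m\chi_R^\xi|^2+|E_j(\A F_R^\xi)-\A_R\xi|^2\bigr),\\
\omega_g(y,r)^2&=\sum_{j\ge0}2^{-j/2}\fint_R|E_j\arr g-E_0\arr g|^2.
\end{align*}

\begin{lem}\label{lem:carleson}
If $\|\arr g\|_{L^2(\R^n)}\le1$, then $\sum_{k\ge0}\int_{Q_2}(\omega_A^2+\omega_g^2)(y,2^{-k})\,dy\le C$.
\end{lem}

\begin{proof}
Fix $R_0=Q(w,2)$, and let $E_k$ now refer to $R_0$. Let $F_k^\xi$ and $B_k$ be equal to $F_R^\xi$ and $\A_R$ on each subcube $R$ of generation $k$. On such a cube, $F_{k+1}^\xi-F_k^\xi$ is the $m$th gradient of a function in $W_0^{m,2}(R)$. By orthogonality,
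\begin{equation*}
\lambda E_k|F_{k+1}^\xi-F_k^\xi|^2\le\langle\xi,G_k\xi\rangle,\qquad G_k=E_kB_{k+1}-B_k.
\end{equation*}
Thus $G_k\ge0$, and $\sum_k\fint_{R_0}\tr G_k\le C$ by telescoping. In the Hilbert-Schmidt norm,
\begin{equation*}
\fint_{R_0}|B_{k+1}-B_k|^2=\fint_{R_0}\bigl(|B_{k+1}|^2-|B_k|^2-2\tr(B_kG_k)\bigr),
\end{equation*}
which is also summable in $k$. Consequently
\begin{equation*}
\sum_k\fint_{R_0}\bigl(|F_{k+j}^\xi-F_k^\xi|^2+|B_{k+j}-B_k|^2+|E_{k+j}\arr g-E_k\arr g|^2\bigr)\le Cj^2.
\end{equation*}
Observe that $E_{k+j}F_{k+j}^\xi=\xi$ and $E_{k+j}(\A F_{k+j}^\xi)=B_{k+j}\xi$. It follows that
\begin{equation*}
\sum_k2^{-kn}\sum_{w'}(\omega_A^2+\omega_g^2)(w+w',2^{-k})\le C,
\end{equation*}
where $w'$ runs over the centers of the subcubes of $Q_2$ of generation $k$. Integrating over $w\in Q_4$ completes the proof.
\end{proof}

These quantities control weak norms. Let $R=Q_2$ and $\psi\in H^{1/2}(R)$. We have $\|\psi-E_j\psi\|_{L^2}\le C2^{-j/2}\|\psi\|_{H^{1/2}}$, and so
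\begin{equation*}
|\langle\psi,f\rangle_R|\le C\|\psi\|_{H^{1/2}}\sum_{j\ge0}2^{-j/2}\|E_jf\|_{L^2}\quad\text{for }f\in L^2(R).
\end{equation*}
Writing $\omega_A=\omega_A(0,1)$ and $\omega_g=\omega_g(0,1)$, we conclude that
\begin{equation}\label{eqn:weak}
\begin{gathered}
|\langle\psi,\nabla^m\chi_R^\xi\rangle|+|\langle\psi,\A F_R^\xi-\A_R\xi\rangle|\le C\omega_A|\xi|\,\|\psi\|_{H^{1/2}},\\
|\langle\psi,\arr g-E_0\arr g\rangle|\le C\omega_g\|\psi\|_{H^{1/2}},\qquad
\|\chi_R^\xi\|_{W^{m-1,2}(R)}\le C\omega_A|\xi|.
\end{gathered}
\end{equation}
The last bound follows from the first. Indeed, each derivative $\partial^\gamma\chi_R^\xi$ of order $m-1$ lies in $W_0^{1,2}(R)$ and equals $\Div\psi$ for some $\psi$ with $\|\psi\|_{W^{1,2}(R)}\le C\|\partial^\gamma\chi_R^\xi\|_{L^2}$, and we may integrate by parts.

\begin{lem}\label{lem:homogenize}
Let $\A_k$ satisfy our standing assumptions with uniform constants. Suppose that $\omega_{A_k}(0,1)\to0$ and $(\A_k)_{Q_2}\to\A_\infty$. Then $\A_\infty$ satisfies \eqref{eqn:garding} with the same $\lambda$. If $L_kz_k=0$ in $T_1$ and $z_k\rightharpoonup z$ in $W^{m,2}(T_1)$, then $\A_k\nabla^mz_k\rightharpoonup\A_\infty\nabla^mz$ in $L^2(T_1)$.
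\end{lem}

\begin{proof}
By \eqref{eqn:weak}, the correctors $\chi_k^\xi$ tend to zero weakly in $W^{m,2}$ and strongly in $W^{m-1,2}$, and $\A_kF_k^\xi\rightharpoonup\A_\infty\xi$. Let $\Sigma$ be a weak subsequential limit of $\A_k\nabla^mz_k$, and let $\phi\in C_0^\infty(T_1)$ be real. We compute the limit of $\int\phi\langle F_k^\xi,\A_k\nabla^mz_k\rangle$ in two ways. Testing $L_kz_k=0$ with $\phi\chi_k^\xi$ shows that it is $\int\phi\langle\xi,\Sigma\rangle$. Testing \eqref{eqn:corrector} with $\phi(z_k-z)$ shows that it is $\int\phi\langle\A_\infty\xi,\nabla^mz\rangle$. Hence $\Sigma=\A_\infty\nabla^mz$.

Similarly, testing the equation for $\chi_k^\xi$ with smooth multiples of $\chi_k^{\xi'}$ shows that $\langle F_k^{\xi'},\A_kF_k^\xi\rangle\to\langle\xi',\A_\infty\xi\rangle$ as distributions in $Q_2$. Given $\varphi\in C_0^\infty(Q_1\times\R)$, let $\varphi_k=\varphi+\sum_\xi\langle\xi,\nabla^m\varphi\rangle\chi_k^\xi$. Then
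\begin{equation*}
\nabla^m\varphi_k=\sum_\xi\langle\xi,\nabla^m\varphi\rangle F_k^\xi+o(1)\quad\text{in }L^2(\HS).
\end{equation*}
So the $\A_k$-energy of $\varphi_k$ tends to the $\A_\infty$-energy of $\varphi$, while $\nabla^m\varphi_k\rightharpoonup\nabla^m\varphi$. This gives \eqref{eqn:garding} for $\varphi$, and by dilation for all test functions.
\end{proof}

\subsection{Approximation by polynomials}

Let $u$ have Neumann data $\arr g$ in $T(y,2r)$. Let $P$ be the polynomial of degree at most $m$ nearest to $u$ in $L^2(T(y,2r))$. Define the following functions of $(y,r)$:
\begin{equation*}
\xi=\nabla^mP,\qquad
\mathcal E=r^{-m}\biggl(\fint_{T(y,2r)}|u-P|^2\biggr)^{1/2},\qquad
D=\mathcal E+\omega_A|\xi|+\omega_g.
\end{equation*}
They are invariant under the rescaling $u\mapsto r^{-m}u((y,0)+r\,\cdot\,)$, so we state the next lemma at $(y,r)=(0,1)$.

\begin{lem}\label{lem:decay}
Let $R=Q_2$ and $z=u-P-\chi_R^\xi$. Then
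\begin{equation}\label{eqn:z}
\|z\|_{W^{m,2}(T_1)}\le CD,\qquad |\xi|\le C(|\xi_{\tan}|+|E_0\arr g|+D).
\end{equation}
Moreover, there is a number $\theta=2^{-k_0}\le1/8$, depending only on $m$, $n$, $\lambda$ and $\|\A\|_{L^\infty}$, such that
\begin{equation}\label{eqn:decay}
\mathcal E(y',\theta)\le\tfrac12\mathcal E+C\omega_A(|\xi|+\mathcal E)+C\omega_g\quad\text{for all }y'\in Q_\theta.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqn:corrector}, \eqref{eqn:weak} and the trace theorem, Lemma~\ref{lem:caccioppoli} applies to $z$ with
\begin{equation*}
c=E_0\arr g+(\A_R\xi)^\flat,\qquad\kappa=C(\omega_A|\xi|+\omega_g).
\end{equation*}
This gives the first bound in \eqref{eqn:z}, and also $|c_\perp|\le CD$. A constant matrix satisfying \eqref{eqn:garding} is strongly elliptic, so its $\perp\perp$ entry is at least $\lambda$. By Lemma~\ref{lem:homogenize} and compactness, there is an $\varepsilon_0>0$ such that $(\A_R)_{\perp\perp}\ge\lambda/2$ whenever $\omega_A\le\varepsilon_0$. In that case the bound on $c_\perp$ gives the bound on $\xi$. Otherwise $|\xi|\le D/\varepsilon_0$.

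We claim that, for suitable $\theta$ and $\varepsilon_1>0$, the condition $\omega_A(|\xi|+\mathcal E)+\omega_g<\varepsilon_1\mathcal E$ implies $\mathcal E(y',\theta)\le\mathcal E/2$. This suffices, because the trivial bound $\mathcal E(y',\theta)\le C(\theta)\mathcal E$ gives \eqref{eqn:decay} when the condition fails.

Fix $\theta$ and suppose that no $\varepsilon_1$ works. Then there is a sequence of counterexamples with $\mathcal E_k=1$ along which $\omega_A$, $\omega_A|\xi|$ and $\omega_g$ tend to zero. Passing to a subsequence, we may assume that $z_k\rightharpoonup z$ in $W^{m,2}(T_1)$, and that $(c_k)_\perp$ and $(\A_k)_R$ converge. By \eqref{eqn:weak}, $u_k-P_k\to z$ in $L^2(T_1)$. By Lemma~\ref{lem:homogenize}, $z$ solves a coercive constant coefficient Neumann problem in $T_1$ with bounded constant data. Hence $|\nabla^{m+1}z|\le C$ in $T_{1/2}$. Comparing $z$ with its Taylor polynomial at the origin, we find that $\limsup_k\mathcal E_k(y_k',\theta)\le C\theta$, with $C$ independent of $\theta$. This is a contradiction if $C\theta<1/2$.
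\end{proof}

The errors in \eqref{eqn:decay} are only square summable over the scales. We sum them by using the cancellation of a martingale.

\begin{proof}[Proof of Proposition~\ref{prp:measure}]
Extend $\arr g$ by zero. Let $Y_0,U_1,U_2,\dots$ be independent random points, with $Y_0$ uniformly distributed in $Q_{3/2}$ and each $U_i$ uniformly distributed in $Q_1$. Put
\begin{equation*}
Y_k=Y_0+\sum_{i=1}^k\theta^iU_i,\qquad0\le k\le\infty.
\end{equation*}
Each $Y_k$ lies in $Q_2$ and has density at most $3^{-n}$, and the density of $Y_\infty$ equals $3^{-n}$ in $Q_1$. Let $\mathbb E_k$ be the expectation conditional on $Y_0,\dots,Y_k$. The conditional density of $Y_\infty$ is $\theta^{-kn}\phi(\theta^{-k}(\,\cdot\,-Y_k))$, where $\phi$ is a fixed Lipschitz function vanishing outside $Q_{1/7}$.

A subscript $k$ on $\xi$, $\mathcal E$, $D$, or $\omega=\omega_A+\omega_g$ denotes evaluation at $(Y_k,\theta^k)$. Consider the martingale
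\begin{equation*}
f_k=\mathbb E_kf(Y_\infty),\qquad f=\bigl((\Tr_mu)_{\tan},\arr g\bigr).
\end{equation*}
Rescale so that $(Y_k,\theta^k)=(0,1)$. Then $f_k$ and $f_{k+1}$ are integrals of $f$ against uniformly Lipschitz probability densities supported in $Q_{1/2}$. The entries of $(\Tr_mu-\xi)_{\tan}$ are horizontal derivatives of entries of $\Tr_{m-1}(z+\chi_R^\xi)$, whose norm in $L^2(Q_1)$ is at most $CD$ by \eqref{eqn:z} and \eqref{eqn:weak}. Integrating by parts, and using \eqref{eqn:weak} for $\arr g$, we see that both $f_k$ and $f_{k+1}$ are within $CD$ of $(\xi_{\tan},E_0\arr g)$. Together with \eqref{eqn:z}, this shows that for some $C_1\ge1$,
\begin{equation}\label{eqn:martingale}
|f_{k+1}-f_k|\le C_1D_k,\qquad
|\xi_k|^2+\fint_{T(Y_k,\theta^k)}|\nabla^mu|^2\le C(|f_k|^2+D_k^2).
\end{equation}

Let $V_k=1+|f_k|^2+2C_1^2D_k^2$. By the Poincar\'e inequality, $V_0\le C$. Since $|\xi_{k+1}-\xi_k|\le C\mathcal E_k$, the bounds \eqref{eqn:decay} and \eqref{eqn:martingale} give
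\begin{equation*}
D_{k+1}^2\le\tfrac12D_k^2+C(\omega_k^2+\omega_{k+1}^2)V_k.
\end{equation*}
By the martingale property, $\mathbb E_k|f_{k+1}|^2\le|f_k|^2+C_1^2D_k^2$. Therefore
\begin{equation*}
\mathbb E_kV_{k+1}\le(1+s_k)V_k,\qquad s_k=C\,\mathbb E_k(\omega_k^2+\omega_{k+1}^2).
\end{equation*}
So $V_k\exp(-\sum_{j<k}s_j)$ is a nonnegative supermartingale. By the maximal inequality, its supremum exceeds $K$ with probability at most $C/K$. By Lemma~\ref{lem:carleson}, $\sum_js_j$ has expectation at most $C$, so it exceeds $\log K$ with probability at most $C/\log K$. Thus $\sup_kV_k\le K^2$ outside an event of probability $C/\log K$.

Finally, $T(Y_\infty,r)\subset T(Y_k,\theta^k)$ for $r\le\theta^k/2$. By \eqref{eqn:martingale}, it follows that $N^1(\nabla^mu)(Y_\infty)^2\le C\sup_kV_k$, and the proposition is proved.
\end{proof}

\section{Nontangential estimates for the Neumann problem}\label{sec:N}

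We assume \eqref{eqn:sign} throughout this section.

\subsection{The case $p=2$}

The integrand of $b(u)$ need not be nonnegative, so we localize $b(u)$ by duality. For an open cube $Q$ let
\begin{equation*}
\mu(Q)=\sup\{|b(\varphi,u)|^2:\varphi\in C_0^\infty(Q\times\R),\ b(\varphi)\le1\}.
\end{equation*}
Functions supported above disjoint cubes are orthogonal for $b$. If $\nabla^mu\in W^{1,2}(\HS)$, Bessel's inequality therefore gives
\begin{equation}\label{eqn:bessel}
\sum_i\mu(R_i)\le b(u)\quad\text{for pairwise disjoint cubes }R_i.
\end{equation}

\begin{lem}\label{lem:key}
Let $\A$ be smooth. Let $u$ be smooth in $\overline{T_5}$ and have Neumann data $\arr g$ in $T_5$. Suppose that $1/\delta\ge4$ is an integer and that
\begin{gather}
\label{eqn:size}\|\nabla^mu\|_{L^2(T_5)}+\|\Tr_mu\|_{L^q(Q_5)}\le1,\\
\label{eqn:small}\mu(Q_5)+\int_{Q_5}|\arr g|\,(|\arr g|+|\Tr_mu|)\le\delta^4.
\end{gather}
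Then for all $K\ge2$,
\begin{equation*}
|\{x\in Q_1:N^1(\nabla^mu)(x)>K\}|\le CK^{-p_0}+C/\log(1/\delta).
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $\delta$ is small. After subtracting a polynomial of degree $m-1$, we have $\|u\|_{W^{m,2}(T_5)}\le C$, and so $\|\Tr_ju\|_{L^{q'}(Q_5)}\le C$ for $j<m$. Let $\eta\in C_0^\infty(Q_5\times(-5,5))$ be real, equal to $1$ on $T_4$, and independent of $t$ for $|t|<4$. Put $v=\eta u$.

\emph{Step 1: vertical differences.}
Let $\psi$ be smooth and vanish in $\HS\setminus T_5$. Put
\begin{equation*}
R=\nabla^m\partial_tv-\eta\nabla^m\partial_tu,\qquad S=\nabla^m(\eta\psi)-\eta\nabla^m\psi.
\end{equation*}
Then $\|R\|\le C$ and $\|S\|_{W^{1,2}(\HS)}\le C\|\nabla^m\psi\|$. An integration by parts in $t$ gives
\begin{multline*}
a(\psi,\partial_tv)-a(\eta\psi,\partial_tu)\\
=\langle\nabla^m\psi,\A R\rangle_{\HS}+\langle\partial_tS,\A\nabla^mu\rangle_{\HS}+\langle S(\,\cdot\,,0),\A\Tr_mu\rangle_{\R^n}.
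\end{multline*}
By \eqref{eqn:size}, the right side is at most $C\|\nabla^m\psi\|$ in modulus. By \eqref{eqn:rellich},
\begin{equation*}
a(\eta\psi,\partial_tu)=-b(\eta\psi,u)-\langle\Tr_{m-1}\partial_t(\eta\psi),\arr g\rangle.
\end{equation*}
Thus
\begin{equation}\label{eqn:commutator}
|a(\psi,\partial_tv)+b(\eta\psi,u)|\le C\|\nabla^m\psi\|+\int_{Q_5}|\arr g|\,|\Tr_m(\eta\psi)|.
\end{equation}

First take $\psi=v$. The right side is then bounded, and $\re a(v,\partial_tv)=-b(v)/2$. Also $|b(\eta v,u)-b(v)|\le C$, by Leibniz's rule and the bounds on the traces in $L^q$ and $L^{q'}$. Hence $b(\eta u)\le C$. The same argument with the cutoff $\eta^2$ gives $b(\eta^2u)\le C$.

Now take $\psi=Z_s=\tau_sv-v$, where $0<s<\delta$. Near $t=0$ we have $\eta Z_s=\tau_s(\eta^2u)-\eta^2u$. By \eqref{eqn:small} and the triangle inequality for $b^{1/2}$,
\begin{equation*}
|b(\eta Z_s,u)|+\int_{Q_5}|\arr g|\,|\Tr_m(\eta Z_s)|
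\le C\delta^2\bigl(1+\|\nabla^m(\eta^2u)(\,\cdot\,,s)\|_{L^2(\R^n)}\bigr).
\end{equation*}
The integral of the right side over $0<s<\delta$ is at most $C\delta^2$. By \eqref{eqn:rellich},
\begin{equation*}
\frac d{ds}a(Z_s)+b(Z_s)=2\re a(Z_s,\partial_tv).
\end{equation*}
We integrate in $s$ and apply \eqref{eqn:commutator}. With $X=\sup_{s<\delta}\|\nabla^mZ_s\|$, this gives $X^2+\int_0^\delta b(Z_s)\,ds\le C\delta X+C\delta^2$. Hence
\begin{equation}\label{eqn:differences}
\sup_{0<s<\delta}\|\nabla^mZ_s\|^2+\int_0^\delta b(Z_s)\,ds\le C\delta^2.
\end{equation}

Let $\rho\in C_0^\infty(0,1)$ be nonnegative with integral $1$, and set
\begin{equation*}
\widetilde v=\int_0^1\rho(s)\,\tau_{\delta s}v\,ds,\qquad z=\widetilde v-v=\int_0^1\rho(s)Z_{\delta s}\,ds.
\end{equation*}
In $T_3$ we have $L\widetilde v=0$ and $u=\widetilde v-z$. If $i\ge1$, then $\partial_t^i\widetilde v=(-\delta)^{-i}\int\rho^{(i)}(s)Z_{\delta s}\,ds$. So \eqref{eqn:differences} implies that
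\begin{equation}\label{eqn:split}
\|\nabla^mz\|\le C\delta,\qquad b(z)\le C\delta,\qquad\|\nabla^m\partial_t^i\widetilde v\|\le C\delta^{1-i}\quad(1\le i\le m).
\end{equation}

\emph{Step 2: the function $\widetilde v$.}
The solution $\partial_t\widetilde v$ has $\|\nabla^m\partial_t\widetilde v\|\le C$. For $s\le1/2$, applying \eqref{eqn:meyers} in balls of radius comparable to $s$ gives
\begin{equation*}
\|\nabla^m\partial_t\widetilde v\|_{L^{p_0}(Q_2\times(s,2s))}\le Cs^{-(n+1)(1/2-1/p_0)}.
\end{equation*}
By H\"older's inequality,
\begin{equation*}
\int_s^{2s}\|\nabla^m\partial_t\widetilde v(\,\cdot\,,t)\|_{L^{p_0}(Q_2)}\,dt\le Cs^{1/2-n(1/2-1/p_0)},
\end{equation*}
which is summable over dyadic $s$. Also $\|\nabla^m\widetilde v\|_{L^{p_0}(Q_2\times(1/2,1))}\le C$ by \eqref{eqn:meyers}. Hence $\sup_{0<t<1}|\nabla^m\widetilde v(\,\cdot\,,t)|$ has bounded norm in $L^{p_0}(Q_2)$. Since $\mathcal M$ is bounded on $L^{p_0/2}$, we obtain $\|N^1(\nabla^m\widetilde v)\|_{L^{p_0}(Q_1)}\le C$.

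\emph{Step 3: the function $z$.}
It remains to show that $N^1(\nabla^mz)\le1$ in $Q_1$ outside a set of measure $C/\log(1/\delta)$. If $r\ge\delta$, then
\begin{equation*}
\fint_{T(x,r)}|\nabla^mz|^2\le\frac1\delta\,\mathcal M\biggl(\int_0^\infty|\nabla^mz(\,\cdot\,,t)|^2\,dt\biggr)(x).
\end{equation*}
By \eqref{eqn:split}, the right side exceeds $1$ on a set of measure at most $C\delta$. So we need only treat $N^\delta(\nabla^mz)$. For this we estimate the Neumann data of $z$.

If $\Phi\in C_0^\infty(Q_3\times\R)$, then by \eqref{eqn:small} and \eqref{eqn:split},
\begin{equation*}
|b(\Phi,\widetilde v)|\le|b(\Phi,u)|+|b(\Phi,z)|\le C\delta^{1/2}\|\Tr_m\Phi\|_{L^2}.
\end{equation*}
Thus $b(\Phi,\widetilde v)=\langle\Tr_m\Phi,\Gamma\rangle$ for some array $\Gamma$ with $\|\Gamma\|_{L^2(Q_3)}^2\le C\delta$. Let
\begin{equation*}
G=|\Gamma|+|\arr g|+\sum_{i=1}^{m-1}\delta^i|\Tr_m\partial_t^i\widetilde v|.
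\end{equation*}
By \eqref{eqn:split} and the inequality $\|H(\,\cdot\,,0)\|_{L^2}^2\le2\|H\|\,\|\partial_tH\|$, we have $\|G\|_{L^2(Q_3)}^2\le C\delta$.

Tile $Q_1$ by cubes $Q(y_j,\delta)$, let $R_j=Q(y_j,4\delta)$, and let $\varphi\in C_0^\infty(R_j\times(-4\delta,4\delta))$. Apply \eqref{eqn:parts} to $\widetilde v$. The terms with $i=0$ add up to $-b(\Phi,\widetilde v)$, where $\Phi(x,t)=\int_0^t\varphi(x,s)\,ds$ near $t=0$; note that $|\Tr_m\Phi|=|\Tr_{m-1}\varphi|$. In the other terms we use the Poincar\'e inequality $\|\Tr_{m-1-i}\varphi\|_{L^2}\le C\delta^i\|\Tr_{m-1}\varphi\|_{L^2}$. We obtain
\begin{equation*}
|a(\varphi,z)|\le C\|G\|_{L^2(R_j)}\|\Tr_{m-1}\varphi\|_{L^2}.
\end{equation*}
So $z$ has Neumann data $\arr g_j$ in $T(y_j,4\delta)$ with $\|\arr g_j\|_{L^2(R_j)}\le C\|G\|_{L^2(R_j)}$. The numbers
\begin{equation*}
d_j^2=\fint_{R_j}|\arr g_j|^2+\fint_{T(y_j,4\delta)}|\nabla^mz|^2
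\end{equation*}
satisfy $\sum_jd_j^2\delta^n\le C\delta$. The cubes with $d_j>\delta^{1/4}$ therefore have total measure at most $C\delta^{1/2}$. In each of the other cubes, the rescaled Proposition~\ref{prp:measure} shows that $N^\delta(\nabla^mz)>1$ on a set of measure at most $C\delta^n/\log(1/\delta)$. Summing in $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Suppose first that $\A$ has bounded derivatives of all orders and that $\arr g\in\mathcal S_0$. Let $u$ be the variational solution. It is smooth up to the boundary and $\sup_t|\nabla^mu(\,\cdot\,,t)|\in L^2(\R^n)$, so
\begin{equation*}
B^2=\sup_{\kappa>0}\kappa^2|\{N(\nabla^mu)>\kappa\}|
\end{equation*}
is finite. We have $|\Tr_mu|\le N(\nabla^mu)$, and $b(u)=-2\re\langle\Tr_{m-1}\partial_tu,\arr g\rangle$ by \eqref{eqn:rellich}. By H\"older's inequality in Lorentz spaces,
\begin{equation}\label{eqn:total}
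b(u)+\int_{\R^n}|\arr g|\,(|\arr g|+|\Tr_mu|)\le C\|\arr g\|_{L^{2,1}}\bigl(\|\arr g\|_{L^{2,1}}+B\bigr)=:J.
\end{equation}

Fix $\kappa>0$, and let $\Omega$ be the open set where $N(\nabla^mu)+\mathcal M(|\Tr_mu|^q)^{1/q}>\kappa$. Since $q<2$, we have $|\Omega|\le CB^2/\kappa^2$. Decompose $\Omega$ into Whitney cubes $Q(x_i,\ell_i)$ such that the distance from $Q(x_i,5\ell_i)$ to $\R^n\setminus\Omega$ is comparable to $\ell_i$. Each of these enlarged cubes meets a bounded number of the others, so they fall into a bounded number of pairwise disjoint families.

Because each cube is near a point outside $\Omega$, there is a constant $C_2$ with two properties. The rescaling of $u/(C_2\kappa)$ to each cube satisfies \eqref{eqn:size}, and
\begin{equation*}
N(\nabla^mu)\le\max\bigl(C_2\kappa,N^{\ell_i}(\nabla^mu)\bigr)\quad\text{in }Q(x_i,\ell_i).
\end{equation*}
By \eqref{eqn:bessel} and \eqref{eqn:total}, the cubes for which \eqref{eqn:small} fails have total measure at most $C\delta^{-4}J/\kappa^2$. We apply Lemma~\ref{lem:key} to the others and obtain
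\begin{equation*}
|\{N(\nabla^mu)>C_2K\kappa\}|\le C\Bigl(K^{-p_0}+\frac1{\log(1/\delta)}\Bigr)\frac{B^2}{\kappa^2}+\frac{CJ}{\delta^4\kappa^2}.
\end{equation*}
Multiply by $(C_2K\kappa)^2$ and take the supremum over $\kappa$. Since $p_0>2$, we may choose $K$ large and then $\delta$ small so that $B^2\le B^2/2+CJ$. Therefore
\begin{equation}\label{eqn:endpoint}
\|N(\nabla^mu)\|_{L^{2,\infty}}+\|\nabla_\parallel\Tr_{m-1}u\|_{L^{2,\infty}}\le C\|\arr g\|_{L^{2,1}}.
\end{equation}

For general $\A$, let $\A_k$ be mollifications of $\A$ by a nonnegative approximate identity. As averages of horizontal translates of $\A$, they satisfy our hypotheses with the same constants. The corresponding solutions obey
\begin{equation*}
\lambda\|\nabla^m(u_k-u)\|\le\|(\A_k-\A)\nabla^mu\|\to0.
\end{equation*}
So \eqref{eqn:endpoint} passes to the limit, by Fatou's lemma and weak-$*$ compactness. Finally, $\mathcal S_0$ is dense in $L^{2,1}$ and in $L^{2,1}\cap\dot H^{-1/2}$. The first term in \eqref{eqn:endpoint} controls $\|\nabla^mu\|_{L^2(T_r)}$ for each $r$, so the identity \eqref{eqn:neumann} is preserved under approximation of the data.
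\end{proof}

\subsection{The case $2<p<p_n$}

Let $\arr h\in C_0^\infty(\R^n)$ be an array of vector fields, and let $v$ be the variational solution with data $\Div\arr h$.

\begin{lem}\label{lem:weak:rough}
There is a normalization of $v$ with $\|N(\nabla^{m-1}v)\|_{L^{2,\infty}}\le C\|\arr h\|_{L^{2,1}}$.
\end{lem}

Finiteness of the left side determines $\nabla^{m-1}v$, which therefore depends linearly on $\arr h$.

\begin{proof}
Let $u$ be the variational solution with data $\arr g\in\mathcal S_0$. By self-adjointness,
\begin{equation}\label{eqn:duality}
\langle\Tr_{m-1}v,\arr g\rangle=a(v,u)=-\langle\arr h,\nabla_\parallel\Tr_{m-1}u\rangle.
\end{equation}
By \eqref{eqn:endpoint}, $\Tr_{m-1}v$ differs by a constant from an array $\arr f$ with $\|\arr f\|_{L^{2,\infty}}\le C\|\arr h\|_{L^{2,1}}$.

Fix $r_1<2<r_2$ in the range of \eqref{eqn:G:N}. Given $\kappa>0$, let $\arr f_2=\arr f\min(1,\kappa/|\arr f|)$ and $\arr f_1=\arr f-\arr f_2$. These are Lipschitz functions of $\arr f$, so they lie in $\dot H^{1/2}$, and $\|\arr f_i\|_{L^{r_i}}^{r_i}\le C\kappa^{r_i-2}\|\arr f\|_{L^{2,\infty}}^2$. By \eqref{eqn:green},
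\begin{equation*}
v=\mathcal G^{\A}(\mathbb P\arr f_1,0)+\mathcal G^{\A}(\mathbb P\arr f_2,0)+\mathcal G^{\A}(0,\Div\arr h).
\end{equation*}
Apply \eqref{eqn:G:N} to the three terms with exponents $r_1$, $r_2$ and $2$. The resulting normalization of $v$ does not depend on $\kappa$, since $L^{r_1}+L^{r_2}$ contains no nonzero constant. Chebyshev's inequality gives $|\{\NT(\nabla^{m-1}v)>\kappa\}|\le C\kappa^{-2}\|\arr h\|_{L^{2,1}}^2$, and \eqref{eqn:N} completes the proof.
\end{proof}

\begin{thm}\label{thm:N}
If $2<p<p_n$, then $\|N(\nabla^{m-1}v)\|_{L^p}\le C\|\arr h\|_{L^p}$.
\end{thm}

\begin{proof}
Choose $2<s<p<r<p_n$. Put $F=N(\nabla^{m-1}v)$ and $G=\mathcal M(|\arr h|^s)^{1/s}$. Let $\kappa>0$ and $0<\delta<1$, and let $Q=Q(y,\ell)$ be a Whitney cube of $\{F>\kappa\}$ containing a point where $G\le\delta\kappa$.

Let $\eta$ be a cutoff equal to $1$ on $Q(y,6\ell)$ and supported in $Q(y,7\ell)$. Write $v=v_1+v_2$, where $v_1$ has data $\Div(\eta\arr h)$. By Lemma~\ref{lem:weak:rough},
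\begin{equation*}
\|N(\nabla^{m-1}v_1)\|_{L^{2,\infty}}\le C\delta\kappa|Q|^{1/2}.
\end{equation*}
In particular, the mean of $|\nabla^{m-1}v_1|^2$ over $T(y,6\ell)$ is at most $C\kappa^2$. The same is true of $v$, because $Q$ is a Whitney cube, and hence of $v_2$. Since $v_2$ has Neumann data zero in $T(y,6\ell)$, Lemma~\ref{lem:local} gives
\begin{equation*}
\|N^\ell(\nabla^{m-1}v_2)\|_{L^r(Q)}\le C\kappa|Q|^{1/r}.
\end{equation*}
In $Q$ we have $F\le\max(C\kappa,N^\ell(\nabla^{m-1}v))$. Summing over the cubes, we find that for large $K$,
\begin{equation*}
|\{F>K\kappa\}|\le C(K^{-r}+\delta^2)|\{F>\kappa\}|+|\{G>\delta\kappa\}|.
\end{equation*}
Choose $K$ and then $\delta$ so that $CK^p(K^{-r}+\delta^2)\le1/2$. Multiply by $\kappa^{p-1}$ and integrate over $(0,\kappa_0)$. The integrals are finite because $F\in L^{2,\infty}$ and $p>2$. Absorbing the first term on the right and letting $\kappa_0\to\infty$, we obtain $\|F\|_{L^p}\le C\|G\|_{L^p}\le C\|\arr h\|_{L^p}$.
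\end{proof}

\section{Area integral estimates}\label{sec:area}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\arr g\in\dot W^{-1,p}\cap\dot H^{-1/2}$, then $\arr h=\nabla_\parallel\Delta_\parallel^{-1}\arr g$ is a limit of test functions in $L^p\cap\dot H^{1/2}$. So Theorem~\ref{thm:N} gives the nontangential estimate in \eqref{eqn:rough}. By \eqref{eqn:trace:N},
\begin{equation}\label{eqn:trace:p}
\|\Tr_{m-1}v\|_{L^p}\le C\|\arr g\|_{\dot W^{-1,p}}.
\end{equation}
The area integral estimate now follows from \eqref{eqn:green} and \eqref{eqn:G:A}.

By \eqref{eqn:duality} and density, \eqref{eqn:trace:p} implies that variational solutions with data in $L^{p'}\cap\dot H^{-1/2}$ satisfy
\begin{equation}\label{eqn:trace:dual}
\|\nabla_\parallel\Tr_{m-1}v\|_{L^{p'}}\le C\|\arr g\|_{L^{p'}}.
\end{equation}
Then \eqref{eqn:green} and \eqref{eqn:G:dual} give \eqref{eqn:regular}.

The last assertion follows by the usual analytic perturbation argument (compare \cite{BarHM18}). Let $\|\A'-\A\|_{L^\infty}<\lambda/2$. The arrays $\arr g$ and $\mathbb P\arr g$ represent the same Neumann data, so we work in the range $\mathfrak N$ of $\mathbb P$ on $\dot W^{-1,p}\cap\dot H^{-1/2}$. For $\arr g\in\mathfrak N$, let $v$ be the normalized variational solution for $\A$. Let $K_{\A'}\arr g$ be the representative in the range of $\mathbb P$ of the $\A'$-Neumann data of
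\begin{equation*}
W\arr g=\mathcal G^{\A'}(\Tr_{m-1}v,\arr g).
\end{equation*}
Then $K_{\A}=I$. By the Lax-Milgram lemma, $K_{\A'}$ is uniformly bounded in the $\dot H^{-1/2}$ norm and depends holomorphically on $\A'$. By \eqref{eqn:trace:p}, \eqref{eqn:G:A} and \eqref{eqn:G:M}, it is also uniformly bounded in the $\dot W^{-1,p}$ norm.

Apply the Schwarz lemma to $\zeta\mapsto\langle\psi,K_{\A+\zeta(\A'-\A)}\arr g\rangle$, with $\psi\in\mathcal S_0$. This gives $\|K_{\A'}-I\|\le C\|\A'-\A\|_{L^\infty}$ for both operator norms. If the right side is at most $1/2$, a Neumann series inverts $K_{\A'}$ in both norms at once. Then $WK_{\A'}^{-1}\arr g$ is the variational solution for $\A'$, and it satisfies \eqref{eqn:rough} by Theorem~\ref{thm:known}. The same holds for the adjoint of $\A'$, and \eqref{eqn:regular} follows by duality as before.
\end{proof}

\section{Counterexamples}\label{sec:examples}

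We now prove Theorem~\ref{thm:sharp}. For any $p\in(1,\infty)$, the nontangential estimate in \eqref{eqn:rough} implies \eqref{eqn:trace:p}, and hence \eqref{eqn:trace:dual}. It suffices to contradict one of these two bounds.

\subsection{Homogeneous solutions}

We use the standard reduction to the sphere for problems in cones; see \cite{KozMR01}. Let $m=2$ and $\nu=x/|x|$. Our real symmetric matrices have the form
\begin{equation*}
\langle\nabla^2\varphi,\A\nabla^2\varphi\rangle=|\Delta\varphi|^2+\varepsilon B(\varphi).
\end{equation*}
Here $B$ is a quadratic form in $\nabla^2\varphi$ that depends smoothly on $\nu$ and on a bounded parameter $\sigma$, and is invariant under orthogonal maps of $x$.

Write $X=(x,t)$, and let $S$ be the upper unit hemisphere. We consider two pairs of degrees with $d+d'=3-n$:
\begin{equation*}
(d,d')=(2-n/2,\,1-n/2),\quad n\ge1;\qquad(d,d')=(1+\kappa,\,1-\kappa),\quad n=1,
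\end{equation*}
where $0<\kappa\le1/2$. If $\nabla^2u$ is homogeneous of degree $d-2$ and $\psi$ is homogeneous of degree $d'$, put $[\psi,u]=\int_S\langle\nabla^2\psi,\A\nabla^2u\rangle$. For $\varphi\in C_0^\infty(\R^{n+1}\setminus\{0\})$, polar coordinates give
\begin{equation}\label{eqn:polar}
a(\varphi,u)=[\psi,u],\qquad\psi(X)=\int_0^\infty s^{-d'-1}\varphi(sX)\,ds.
\end{equation}

Extend functions $\phi$ on $S$ to be homogeneous of degree zero. If $\varepsilon=0$, then
\begin{equation*}
\bigl[|X|^{d'}\phi,|X|^d\phi\bigr]=\int_S(\Delta_S+k')\overline\phi\,(\Delta_S+k)\phi,
\end{equation*}
where $k=d(d+n-1)$ and $k'=d'(d'+n-1)$. This form is positive definite on $W_0^{2,2}(S)$. For $n\ge2$, this is because $k'<k\le n$, where $n$ is the first Dirichlet eigenvalue of $-\Delta_S$, and the first eigenfunction $t$ is not in $W_0^{2,2}(S)$. For $n=1$, it is because $k+k'\le5/2$ and $kk'>0$, while $\int|\phi''|^2\ge4\int|\phi'|^2$ by Wirtinger's inequality. Being a compact perturbation of $\int_S|\Delta_S\phi|^2$, the form is coercive, and it remains so for small~$\varepsilon$.

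Let $U$ be real, biharmonic, radial in $x$ and smooth in $\overline{\HS}\setminus\{0\}$, with $\nabla^2U$ homogeneous of degree $d-2$. By the Lax-Milgram lemma and \eqref{eqn:polar}, for small $\varepsilon$ there is a unique $\phi\in W_0^{2,2}(S)$ such that
\begin{equation*}
U^\varepsilon=U+|X|^d\phi\quad\text{satisfies}\quad LU^\varepsilon=0\text{ in }\HS.
\end{equation*}
The function $U^\varepsilon$ is real and radial in $x$, and $\Tr_1U^\varepsilon=\Tr_1U$. We have $\phi=O(\varepsilon)$, with continuous dependence on $\sigma$ and $U$. This holds in $W^{2,2}(S)$, and by elliptic regularity also in $C^\infty$ near $\partial S$.

For any linear combination $u$ of such solutions, $\nabla^2\partial_tu$ is homogeneous of degree $d-3$ and square integrable on $S$. Consequently
\begin{equation}\label{eqn:v}
v=\tau_1u-u\in\dot W^{2,2}(\HS).
\end{equation}

\subsection{Failure at the endpoints}

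Let $B(\varphi)=|\nabla_\parallel\partial_t\varphi-\sigma\nu\,\partial_t^2\varphi|^2$. Then $\A$ is positive semidefinite.

\begin{lem}\label{lem:coercive}
This matrix satisfies \eqref{eqn:garding} for all $\varepsilon>0$ and $\sigma\in\R$.
\end{lem}

\begin{proof}
Subtract from $\varphi$ the solution $\varphi_0\in\dot W^{2,2}(\R^{n+1})$ of $\Delta\varphi_0=\mathbf 1_{\HS}\Delta\varphi$. Since $\|\nabla^2\varphi_0\|\le C\|\Delta\varphi\|$, it suffices to treat harmonic $\varphi\in\dot W^{2,2}(\HS)$. Let $w=\partial_t\varphi$. By Plancherel's theorem, $\|\nabla^2\varphi\|\approx\|\nabla w\|\approx\|t\nabla^2w\|$. It is therefore enough to show that for every $\delta>0$ and every ball $\mathcal B=B((y,s),s/4)$,
\begin{equation*}
s\|\nabla^2w\|_{L^2(\mathcal B)}\le\delta\|\nabla w\|_{L^2(2\mathcal B)}+C_\delta\|\nabla_\parallel w-\sigma\nu\,\partial_tw\|_{L^2(2\mathcal B)},
\end{equation*}
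and then to sum over a Whitney covering.

By dilation we may take $s=1$. If the inequality fails, compactness yields a harmonic function $w$ in a ball with $\nabla^2w\not\equiv0$ and $\nabla_\parallel w=\sigma\nu\,\partial_tw$. Here $\nu$ is either $x/|x|$ or, if the centers escape to infinity, a constant unit vector. Away from the axis $x=0$, the function $W=\partial_tw$ satisfies
\begin{equation*}
\nabla_\parallel W=\sigma\nu\,\partial_tW,\qquad(1+\sigma^2)\partial_tW+\sigma(\Div\nu)W=0.
\end{equation*}
If $\sigma\Div\nu=0$, then $W$ and $\nabla w$ are locally constant. Otherwise the second equation gives $W=f(x)e^{-ct/|x|}$ with $c\ne0$, and the first then forces $f=0$. In both cases $\nabla^2w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Let $d=2-n/2$. Let $H$ be a real harmonic function, radial in $x$, such that $\partial_t^2H$ is the Poisson integral of $|x|^{-n/2}$ and $\nabla^2H$ is homogeneous of degree $-n/2$. Its other second derivatives are obtained by applying Riesz transforms. In particular, $\nabla_\parallel\partial_tH(x,0)=\sigma_0|x|^{-n/2}\nu$ for some real $\sigma_0\ne0$.

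For $|s|\le1/2$, let $\sigma=(1+s)\sigma_0$ and $u=(H+s\,t\partial_tH)^\varepsilon$. On the boundary,
\begin{equation*}
\Delta_\parallel u=-|x|^{-n/2},\qquad\nabla_\parallel\partial_tu=\sigma|x|^{-n/2}\nu,\qquad\Delta u=(2s+O(\varepsilon))|x|^{-n/2}.
\end{equation*}
Fix a small $\varepsilon>0$. The coefficient in the last formula is real, independent of $x$, and continuous in $s$, so we may choose $s$ to make it vanish. Then $\partial_t^2u=|x|^{-n/2}$ and $B(u)=0$ on the boundary. Hence
\begin{equation*}
\Sigma=\A\nabla^2u\quad\text{vanishes on }\{t=0,\ x\ne0\}.
\end{equation*}

We claim that $\Neu u\owns0$. By \eqref{eqn:parts} and homogeneity, there is a constant $c$ such that
\begin{equation}\label{eqn:remaining}
a(\varphi,u)=c\int_{\R^n}\overline{\varphi(x,0)}\,|x|^{-n/2-1}\,dx
\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}\setminus\{0\}).
\end{equation}
Let $w=\partial_tu$. If $n\ne2$, we add a multiple of $t$ to $u$ so that $w$ is homogeneous of degree $1-n/2$; its boundary values are nonzero because $\sigma\ne0$. If $n=2$, then $w-\sigma\log|X|$ is homogeneous of degree zero. Let $\eta\in C_0^\infty(\R^{n+1})$ be real and equal to $1$ near the origin, and let $\zeta=\eta(\,\cdot\,/R)-\eta$. By density we may take $\varphi=\zeta w$ in \eqref{eqn:remaining}.

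Since $\Sigma$ vanishes on the boundary,
\begin{equation*}
\int_{\HS}\zeta\,\langle\nabla^2w,\Sigma\rangle=-\frac12\int_{\HS}\partial_t\zeta\,\langle\nabla^2u,\Sigma\rangle=O(1)\quad\text{as }R\to\infty.
\end{equation*}
The other terms in $a(\zeta w,u)$ contain derivatives of $\zeta$. By homogeneity, $a(\zeta w,u)$ is therefore $O(1)$ if $n\ne2$, and is $\sigma\,a(\eta,u)\log R+O(1)$ if $n=2$. The integral in \eqref{eqn:remaining} grows like $\log R$ in the first case and like $(\log R)^2$ in the second. Hence $c=0$, and $a(\eta,u)=0$ if $n=2$. Thus $a(\,\cdot\,,u)$ is a distribution supported at the origin and homogeneous of degree $-n/2-2$. Such a distribution vanishes unless $n=2$, in which case it is a point mass of weight $a(\eta,u)=0$. This proves the claim.

Let $v$ be as in \eqref{eqn:v}. By \eqref{eqn:parts} applied to $\tau_1u$,
\begin{equation}\label{eqn:data}
a(\varphi,v)=-\langle\Tr_1\varphi,\Sigma^\flat(\,\cdot\,,1)\rangle+\langle\Tr_0\varphi,\partial_t\Sigma_\perp(\,\cdot\,,1)\rangle.
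\end{equation}
Both $\Sigma(\,\cdot\,,1)$ and $\partial_t\Sigma(\,\cdot\,,1)$ are locally square integrable and are $O(|x|^{-n/2-1})$ at infinity, so they lie in $L^2(\R^n)$. Thus \eqref{eqn:data} is bounded by $C\|\Tr_1\varphi\|_{L^2}$ at horizontal frequencies larger than $1$. At the remaining frequencies the same bound follows from $|a(\varphi,v)|\le C\|\Tr_1\varphi\|_{\dot H^{1/2}}$. Hence $v$ is a variational solution with data $\arr g\in L^2\cap\dot H^{-1/2}$.

However, $\nabla_\parallel\partial_tv(x,0)$ differs from $-\sigma|x|^{-n/2}\nu$ by a locally square integrable function. So \eqref{eqn:trace:dual} fails for $p=2$. If $n\ge3$, then $\arr g\in L^2\subset\dot W^{-1,p_n}$, while $\partial_tv(x,0)$ differs from a nonzero multiple of $|x|^{1-n/2}$ by a function in $W^{1,2}_{loc}\subset L^{p_n}_{loc}$. So \eqref{eqn:trace:p} fails for $p=p_n$.

By the Riesz-Thorin theorem, the set of $p$ for which \eqref{eqn:trace:p} holds is an interval. It contains $(2,p_n)$ by Theorem~\ref{thm:main}, and therefore it equals $(2,p_n)$.
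\end{proof}

\subsection{Failure without the sign condition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Let $n=1$ and
\begin{equation*}
B(\varphi)=|\varphi_{tt}|^2-\sigma\sgn(x)\re(\varphi_{xt}\overline{\varphi_{tt}}).
\end{equation*}
We first check \eqref{eqn:garding}. If $\varphi\in\dot W^{2,2}(\R^2_+)$ is harmonic, write the unitary Fourier transform of $\varphi_{tt}$ in $x$ as $\sqrt{2|\xi|}\,e^{-t|\xi|}f(\xi)$, so that $\|\varphi_{tt}\|=\|f\|_{L^2}$. Multiplication by $\sgn x$ has kernel $1/(\pi i(\xi-\zeta))$ on the Fourier side. Therefore
\begin{equation*}
\biggl|\re\int_{\R^2_+}\sgn(x)\,\varphi_{xt}\overline{\varphi_{tt}}\biggr|
\le\frac2\pi\iint_{\xi\zeta<0}\frac{\sqrt{|\xi\zeta|}\,|f(\xi)f(\zeta)|}{(|\xi|+|\zeta|)^2}\,d\xi\,d\zeta
\le\frac2\pi\|\varphi_{tt}\|^2,
\end{equation*}
by Schur's test with the weight $|\xi|^{-1/2}$. Splitting a general $\varphi$ as in Lemma~\ref{lem:coercive}, we obtain $\int B(\varphi)\ge c\|\nabla^2\varphi\|^2-C\|\Delta\varphi\|^2$ with $c>0$, uniformly for $\sigma$ in a compact subset of $(0,\pi/2)$. So \eqref{eqn:garding} holds for such $\sigma$ and all small $\varepsilon>0$.

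Let $\kappa=\min(1/2,1/P)$ and $\sigma_\kappa=\sin(\pi\kappa)/(2\kappa)\in(0,\pi/2)$. Put $H_\pm=\re(t+ix)^{1\pm\kappa}$ and
\begin{equation*}
u_1=H_+^\varepsilon,\qquad u_2=(t\partial_tH_+)^\varepsilon,\qquad\psi_1=H_-,\qquad\psi_2=t\partial_tH_-.
\end{equation*}
Let $c_0=-\kappa^2(1-\kappa^2)$. Since $\psi_1$ is harmonic, writing $t+ix=e^{i\vartheta}$ on $S$ gives
\begin{align*}
[\psi_1,u_1]&=\varepsilon c_0\int_{-\pi/2}^{\pi/2}\Bigl(\cos((1-\kappa)\vartheta)\cos((1+\kappa)\vartheta)-\frac\sigma2|\sin2\vartheta|\Bigr)d\vartheta+O(\varepsilon^2)\\
&=\varepsilon c_0(\sigma_\kappa-\sigma)+O(\varepsilon^2).
\end{align*}
Similarly, $[\psi_2,u_2]=4c_0\sigma_\kappa+O(\varepsilon)$, while $[\psi_1,u_2]$ and $[\psi_2,u_1]$ are $O(\varepsilon)$. Thus
\begin{equation*}
\det\bigl([\psi_i,u_j]\bigr)=4\varepsilon c_0^2\sigma_\kappa(\sigma_\kappa-\sigma)+O(\varepsilon^2).
\end{equation*}
For small $\varepsilon$, this real determinant vanishes at some $\sigma$ near $\sigma_\kappa$. Then a nontrivial combination $u$ of $u_1$ and $u_2$ satisfies $[\psi_1,u]=[\psi_2,u]=0$.

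The functions $H_\pm$ and $\partial_tH_\pm$ do not vanish on the boundary. Hence $|\partial_x\Tr_1u|=c|x|^{\kappa-1}$ with $c>0$, and the Dirichlet data of $\psi_1$ and $\psi_2$ span those of all even homogeneous functions of degree $1-\kappa$. Odd functions $\psi$ satisfy $[\psi,u]=0$ by symmetry. By \eqref{eqn:polar}, $a(\,\cdot\,,u)$ is supported at the origin. It is homogeneous of noninteger degree, so it vanishes.

Let $v$ be as in \eqref{eqn:v} and let $\Sigma=\A\nabla^2u$. On each side of the axis the equation reduces to an ordinary differential equation in $\vartheta$, so $\Sigma$ is smooth in each closed quadrant away from the origin. By \eqref{eqn:data},
\begin{equation*}
a(\varphi,v)=\langle\varphi_t(\,\cdot\,,0),g_1\rangle+\langle\varphi(\,\cdot\,,0),g_0\rangle,
\end{equation*}
where $g_1=-\Sigma_{tt}(\,\cdot\,,1)$ and $g_0=(\partial_x\Sigma_{xt}+\partial_t\Sigma_{tt})(\,\cdot\,,1)$. The same expressions vanish at $t=0$. So $g_1=O((1+|x|)^{\kappa-2})$, and $g_0$ is the sum of a point mass and a function that is $O((1+|x|)^{\kappa-3})$. The total mass of $g_0$ is zero, because $a(\eta(\,\cdot\,/R),v)\to0$ as $R\to\infty$ for any test function $\eta$. Hence $g_0$ has a primitive that is $O((1+|x|)^{\kappa-2})$.

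It follows that $v$ is a variational solution with data in $L^1\cap L^\infty$. But $|\partial_x\Tr_1v|\approx|x|^{\kappa-1}$ near the origin, and this is not in $L^{p'}$ if $p\le1/\kappa$. So \eqref{eqn:trace:dual} fails for $1<p\le P$.
\end{proof}

\end{document}
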